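\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}

\newcounter{thmctr}
\newtheorem{thm}[thmctr]{Theorem}
\newtheorem{lemma}[thmctr]{Lemma}
\newtheorem{cor}[thmctr]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}

\title{A spectral complete intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the spectral analogue of the Complete Intersection Theorem of Ahlswede and
Khachatrian: for all $1\le t<k$ and $n>2k-t$, every $t$-intersecting $k$-uniform hypergraph
on $n$ vertices whose adjacency tensor has the largest possible spectral radius is a Frankl
family. For this spectral radius, this answers a question of Keevash, Lenz and Mubayi.

The proof applies to the $\alpha$-spectral radius for every $\alpha\ge k$. For $\alpha\ge2$
and $t\ge2$ we reach the same conclusion whenever $\alpha^2t(n-2k+t)\ge C(k-t)$, where $C$ is
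an absolute constant; this covers all but $O(n\log n)$ of the $\Theta(n^2)$ choices of
$(k,t)$. We also show that for each $\alpha>1$ the threshold on $n$ in the $\alpha$-spectral
Erd\H{o}s--Ko--Rado theorem has order $(k-t)t^{\alpha/(\alpha-1)}$.
\end{abstract}

\section{Introduction}

A hypergraph is \emph{$t$-intersecting} if any two of its edges have at least $t$ common
vertices. Erd\H{o}s, Ko and Rado \cite{EKR} proved that for large $n$, a largest
$t$-intersecting $k$-uniform hypergraph on $n$ vertices is a star, formed by all $k$-sets
through $t$ fixed vertices. By work of Frankl \cite{F78} and Wilson \cite{W}, the star is
optimal for $n\ge(t+1)(k-t+1)$. For smaller $n$, Frankl \cite{F78} conjectured that the
maximum is attained by one of the hypergraphs
\[ F_r=\Big\{A\in\tbinom{[n]}{k} : |A\cap[t+2r]|\ge t+r\Big\},\qquad 0\le r\le k-t, \]
now called \emph{Frankl families}. They run from the star $F_0$ to the clique
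$F_{k-t}=\binom{[2k-t]}{k}$. This conjecture became the Complete Intersection Theorem of
Ahlswede and Khachatrian \cite{AK}.

Our subject is the corresponding problem for the spectral radius. Keevash, Lenz and Mubayi
\cite{KLM} showed that the star has the largest $\alpha$-spectral radius when $n$ is large
in terms of $k$, $t$ and $\alpha>1$. They asked whether there is a result for all $n$ in the
manner of the Complete Intersection Theorem. For the spectral radius of the adjacency tensor
(the case $\alpha=k$), Cao, Lu and Zhang \cite{CLZ} recently solved the problem for $t=1$,
and proved for $t\ge2$ that the star is extremal precisely when it is at least as good as
$F_1$. They left the spectral complete intersection theorem as a conjecture. Related results
concern families not contained in a star \cite{BFLL}, and lagrangians ($\alpha=1$) of
intersecting families \cite{BNY,HK}.

\subsection{Definitions}

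We identify a hypergraph on $[n]$ with its edge set. For a vector $w\in\mathbb{R}^n$ we
define the \emph{weight} of a set $A$ and of a hypergraph $H$ by
$w(A)=\prod_{i\in A}w_i$ and $w(H)=\sum_{A\in H}w(A)$.

\begin{definition}
Let $\alpha>1$. The \emph{$\alpha$-spectral radius} of $H\subseteq\binom{[n]}{k}$ is
\[ \lambda_\alpha(H)=k!\,\max\{w(H) : w\ge0,\ \|w\|_\alpha=1\}. \]
A vector attaining the maximum is \emph{optimal}. We say that $H$ is
\emph{$\alpha$-extremal} if it is $t$-intersecting and maximises $\lambda_\alpha$ among all
$t$-intersecting subfamilies of $\binom{[n]}{k}$.
\end{definition}

This parameter was introduced in \cite{KLM}. The case $\alpha=2$ goes back to Friedman and
Wigderson \cite{FW}, and $\lambda_k(H)/(k-1)!$ is the spectral radius of the adjacency tensor
of Cooper and Dutle \cite{CD}. As $\alpha\to\infty$ we have $\lambda_\alpha(H)\to k!|H|$.

If $n\le 2k-t$ then all hypergraphs are $t$-intersecting, so we assume throughout that
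\[ 1\le t<k\qquad\text{and}\qquad n>2k-t. \]

\subsection{Results}

Our main result makes no further assumption on $n$, $k$ and $t$.

\begin{thm}\label{thm:main}
If $\alpha\ge k$ then every $\alpha$-extremal hypergraph is isomorphic to a Frankl family.
In particular, every $t$-intersecting $H\subseteq\binom{[n]}{k}$ satisfies
\[ \lambda_\alpha(H)\le\max_{0\le r\le k-t}\lambda_\alpha(F_r). \]
\end{thm}

The bound is explicit. By \eqref{eq:mac} below, $F_r$ has an optimal vector that is constant
on $[t+2r]$ and on its complement, and so
\[ \lambda_\alpha(F_r)=k!\max_{0\le u\le1}\sum_{j=t+r}^k\binom{t+2r}{j}\binom{n-t-2r}{k-j}
\Big(\frac{u}{t+2r}\Big)^{j/\alpha}\Big(\frac{1-u}{n-t-2r}\Big)^{(k-j)/\alpha}. \]
Letting $\alpha\to\infty$ recovers the Ahlswede--Khachatrian bound, which is not used in
the proof.

For smaller $\alpha$ we obtain the same conclusion for most values of the parameters.

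\begin{thm}\label{thm:small}
There are constants $C_\alpha$, depending only on $\alpha$, and an absolute constant $C$,
such that every $\alpha$-extremal hypergraph is isomorphic to a Frankl family if
\begin{enumerate}[(i)]
\item $\alpha>1$ and $n\ge C_\alpha(k-t)$, or
\item $\alpha\ge2$, $t\ge2$ and $\alpha^2\,t(n-2k+t)\ge C(k-t)$.
\end{enumerate}
\end{thm}

For given $n$ and $\alpha\ge2$, part (ii) leaves out only $O(n\log n)$ pairs $(k,t)$. It also
shows that for $t\ge2$ the hypothesis of Theorem \ref{thm:main} can be replaced by
$\alpha\ge\max\{2,\sqrt{Ck}\}$.

It was anticipated in \cite{KLM} that the spectral problem may select a different hypergraph
from the one with the most edges. Our last result measures this difference for the star.

\begin{thm}\label{thm:star}
Let $\alpha>1$. If $n>(t+1)^{\alpha/(\alpha-1)}(k-t)+t+1$ then, up to isomorphism, the star
is the only $\alpha$-extremal hypergraph. If
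$n\le\big(\frac{t+2}{15}\big)^{\alpha/(\alpha-1)}(k-t)+t$ then the star is not
$\alpha$-extremal.
\end{thm}

The first bound tends to Wilson's as $\alpha\to\infty$, and for $\alpha=k$ it is close to a
bound in \cite{CLZ}. For $\alpha=2$ the threshold has order $t^2(k-t)$ rather than $t(k-t)$.

Ahlswede and Khachatrian gave two methods for their theorem, generating sets \cite{AK} and
pushing--pulling \cite{AK2} (see also Filmus \cite{Fil}). These are exchanged by taking
complements, and we use both. Each gives local modifications of a hypergraph, which need not
be improvements when the vertex weights are unequal. Our main new step is Lemma
\ref{lem:key}, which plays the two methods against each other. It shows that a hypergraph
other than a Frankl family can have maximum weight only if its largest and smallest vertex
weights are far apart. On the other hand, an extremal hypergraph is at least as heavy as
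every Frankl family, and we show that this forces these two weights to be close. For
hypergraphs resembling the clique, and for Theorem \ref{thm:star}, we also use the tail
symmetrisation of Cao, Lu and Zhang \cite{CLZ}.

\section{Weighted Intersecting Families}

This section does not involve $\alpha$. The first subsection fixes notation, the second
describes the structure of maximal shifted families, and the third brings in the weights.

\subsection{Preliminaries}

We write
\[ s=k-t\ge1\qquad\text{and}\qquad d=n-2k+t\ge1. \]
For $i<j$, the \emph{$ij$-shift} of $H$ replaces each edge $A$ with $j\in A$ and $i\notin A$
by $A-j+i$, unless that set is already an edge. Shifts preserve the property of being
$t$-intersecting \cite{EKR,F87}. We call $H$ \emph{shifted} if no shift changes it, and
\emph{saturated} if it is shifted and is an inclusion-maximal $t$-intersecting subfamily of
$\binom{[n]}{k}$.

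Let $H$ be saturated. Let $\ell$ be the largest integer such that $H$ is invariant under all
permutations of $[\ell]$, and let $m$ be the smallest integer such that $H$ is invariant
under all permutations of $T=\{m+1,\dots,n\}$. We call $[\ell]$ the \emph{head} and $T$ the
\emph{tail}, and put $N=|T|$. As $H$ is neither empty nor complete, $1\le\ell\le m<n$.
For any $k$-set $B$,
\begin{equation}\label{eq:dom}
\text{if $A\in H$ and $|B\cap[j]|\ge|A\cap[j]|$ for all $\ell\le j\le m$, then $B\in H$.}
\end{equation}
Indeed, after moving the elements of $B$ to the start of the head and of the tail, the
inequality holds for all $j$, and $H$ is shifted. We define
\[ a=\frac{2k-t-m}{2},\qquad a^*=\frac{\ell-t}{2},\qquad h=\frac{m-\ell-2}{2},\qquad
r=\frac{m-t}{2}. \]
These are integer multiples of $1/2$, and
\begin{equation}\label{eq:par}
N=2a+d,\qquad r=a^*+h+1,\qquad s=a+r.
\end{equation}

The \emph{dual} $H^*$ is obtained by complementing every edge and reversing the order of the
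vertices. Two $k$-sets share at least $t$ vertices exactly when their complements share at
least $d$. Thus $H^*$ is a saturated $d$-intersecting $(n-k)$-uniform hypergraph. Duality
exchanges the head with the tail, $t$ with $d$, and $a$ with $a^*$, and it preserves $s$ and
$h$. The dual of a Frankl family is a Frankl family. An asterisk will always indicate the
value of a parameter for $H^*$.

\subsection{Pivots}

The \emph{trace} of a $k$-set is its intersection with $[m-1]$, and the \emph{fibre} of
$P\subseteq[m-1]$ consists of all $k$-sets with trace $P$. We call $P$ a \emph{pivot} if its
fibre contains both an edge and a non-edge of $H$. The edges in this fibre are then exactly
the sets containing $m$. Each of them has $b=k-1-|P|$ vertices in the tail, and we call $b$
the \emph{level} of $P$. Pivots exist by the minimality of $m$.

Two pivots $P$ and $Q$, possibly equal, \emph{conflict} if $|P\cap Q|<t$. A set of pivots
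with no conflicts is \emph{independent}. We say that $H$ is \emph{balanced} if all pivots
have level $a$. The first two parts of the next lemma are the basis of the generating set
method \cite{AK}.

\begin{lemma}\label{lem:pivot}
Let $H$ be saturated.
\begin{enumerate}[(i)]
\item If $P$ and $Q$ are traces of edges and $|P\cap Q|<t$, then both are pivots,
$|P\cap Q|=t-1$ and $P\cup Q=[m-1]$. Their levels add up to $2a$.
\item Every pivot conflicts with some pivot. In particular, $a\ge0$ and $a^*\ge0$.
\item If $m\le\ell+2$ then $H$ and $H^*$ are balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two edges $A,B$ satisfy $|A\cup B|\le2k-t<n$. We claim that $|A\cap B\cap[m]|\ge t$.
If not, take a counterexample with $|A\cap B|$ minimal. There are $j\in A\cap B\cap T$ and
$v\notin A\cup B$. Then $A-j+v$ is an edge, by shifting or by the symmetry of the tail, and
this contradicts minimality.

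Now let $A,B$ be edges with traces $P,Q$ as in (i). By the claim, $m\in A\cap B$ and
$|P\cap Q|=t-1$. Also by the claim, $A-m+v\notin H$ for every $v\notin A\cup B$, so every
such $v$ lies in $T$. Hence $P\cup Q=[m-1]$, and $P$ is a pivot, as is $Q$. The levels add up
to $2k-2-(m+t-2)=2a$.

If a pivot had no conflict then by (i) we could add its whole fibre to $H$, contrary to
maximality. This gives (ii), where $a^*\ge0$ follows by duality.

For (iii), suppose that $P,Q$ are pivots with $|Q|>|P|$. An edge $A$ with trace $P$ and a
non-edge $B$ with trace $Q$ satisfy $|B\cap[j]|\ge|A\cap[j]|$ for $m-2\le j\le m$,
contradicting \eqref{eq:dom}. So all pivots have the same level, which is $a$ by (i) and
(ii). The same applies to $H^*$.
\end{proof}

Suppose now that $H$ and $H^*$ are both balanced and that $m>\ell$. Then $a$, $a^*$ and $h$
are non-negative integers, and all pivots have size $t+r-1$. Put $c=\ell+1$ and
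$M=\{\ell+2,\dots,m-1\}$, so that $|M|=2h$. We divide the $(t+r-1)$-subsets of $[m-1]$ into
\emph{classes} according to their intersection with $M$. A class is \emph{split} if it
contains both a pivot and a non-pivot. By the symmetry of the head, the pivots in a split
class are either exactly its members containing $c$ or exactly its members avoiding $c$.

\begin{lemma}\label{lem:split}
Suppose that $H$ and $H^*$ are balanced and $m>\ell$.
\begin{enumerate}[(i)]
\item Every member of a split class has exactly $h$ vertices in $M$.
\item If $P$ is a pivot in a split class, $c\in P$, and $Q$ conflicts with $P$, then
$c\notin Q$ and the class of $Q$ is split.
\item $h\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumption that $H^*$ is balanced says that
\begin{equation}\label{eq:dualbal}
\text{if $A\in H$, $c\notin A$, $i\in A\cap[\ell]$ and $A-i+c\notin H$, then
$|A\cap[\ell]|=t+a^*$.}
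\end{equation}
A split class contains sets $P_0$ and $P_1=P_0-i+c$, with $i\in P_0\cap[\ell]$ and
$c\notin P_0$, exactly one of which is a pivot. So for some $Z\subseteq T+m$, exactly one of
$P_0\cup Z$ and $P_1\cup Z$ is an edge. It is the former, since $H$ is shifted. By
\eqref{eq:dualbal} we have $|P_0\cap M|=(t+r-1)-(t+a^*)=h$, proving (i).

In (ii), the class of $P$ has a member avoiding $c$, so there is $i\in[\ell]\setminus P$.
The set $P_0=P-c+i$ is the trace of an edge but is not a pivot. By Lemma \ref{lem:pivot}(i)
it meets every pivot in at least $t$ vertices. As $|P\cap Q|=t-1$, this forces $i\in Q$ and
$c\notin Q$. Now $Q-i+c$ meets $P_0$ in only $t-1$ vertices, so it is a non-pivot in the
class of $Q$.

Finally, suppose that $h=0$, so that $m-1=c$ and there is just one class. A pivot avoiding
$c$ conflicts with a pivot containing $c$. If the class were split then by (ii) a pivot
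containing $c$ would conflict with a pivot avoiding $c$. There would thus be pivots of both
kinds, which is impossible in a split class. So every $(t+a^*)$-subset of $[c]$ is a pivot.
As $H^*$ has a pivot, there are $A$ and $i$ satisfying the hypothesis of \eqref{eq:dualbal}.
The traces of $A$ and $A-i+c$ are then both pivots, so each of these two sets is an edge if
and only if $m\in A$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:gap}
If $H$ is saturated and is not a Frankl family, then $h\ge1/2$ and $s\ge2$.
\end{cor}

\begin{proof}
If $m\le\ell+2$ then $H$ and $H^*$ are balanced, and $m=\ell$ by Lemma \ref{lem:split}(iii).
By \eqref{eq:dom}, $H$ consists of the sets $A$ for which $|A\cap[m]|$ is at least some
threshold. The pivots have size $t+r-1$, so the threshold is $t+r$ and $H=F_r$. Thus
$h\ge1/2$, and $s\ge2$ follows from \eqref{eq:par}.
\end{proof}

\subsection{Families of maximum weight}

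In this subsection $H$ is saturated and is not a Frankl family. We call a vector $w$
\emph{admissible} for $H$ if $w_1\ge\dots\ge w_n>0$, $w$ is constant on the head and on the
tail, and $w(G)\le w(H)$ for every $t$-intersecting $G\subseteq\binom{[n]}{k}$. Fix such a
vector. Then $(1/w_n,\dots,1/w_1)$ is admissible for $H^*$. The ratio $x=w_1/w_n$ is the same
for both vectors. We also define
\begin{align*}
X&=\frac{w_m}{w_n}, & \rho&=1+\frac{d-1}{a+1}, & U&=\frac{\rho}{X}, &
R&=1+\frac{t-1}{a^*+h+1},\\
X^*&=\frac{w_1}{w_{\ell+1}}, & \rho^*&=1+\frac{t-1}{a^*+1}, & U^*&=\frac{\rho^*}{X^*}, &
R^*&=1+\frac{d-1}{a+h+1}.
\end{align*}
Note that $X,X^*\ge1$, $XX^*\le x$, $R\le\rho^*$ and $R^*\le\rho$.

Let $\mathcal{P}$ be the set of pivots. For $I\subseteq\mathcal{P}$, let $W(I)$ be the total
weight of the edges with trace in $I$, and let $W_b$ be this quantity for the set of pivots
of level $b$. In the fibre of a pivot $P$ of level $b$, the edges have total weight
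$w(P)w_m\binom Nb w_n^b$. The non-edges have $\rho_b/X$ times this weight, where
\[ \rho_b=\frac{N-b}{b+1}. \]
Thus $\rho_a=\rho$. When $H$ is balanced, we let $\omega$ be the minimum of
$W(\mathcal{P}\setminus I)/W(I)$ over non-empty independent sets $I$.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}[(i)]
\item If $0\le b\le2a$ and $b\ne a$ then $\rho_bW_b\le XW_{2a-b}$.
\item If $H$ is not balanced then $U\le1$. If $H$ is balanced then $U\le\omega\le R$.
\item If $H$ and $H^*$ are balanced then
\[ \omega\le\max\Big\{1,\ \frac{(a^*+1)U^*+h(2-1/X^*)}{a^*+1+h}\Big\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Given an independent set $I$, we may add the whole fibres of its members to $H$, and delete
the fibres of all pivots conflicting with them. The result is $t$-intersecting by Lemma
\ref{lem:pivot}(i), so it is no heavier than $H$. Taking $I$ to be the pivots of level $b$
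gives (i).

If $W_b>0$ for some $b\ne a$, then (i) for $b$ and for $2a-b$ gives
\begin{equation}\label{eq:offlevel}
X^2\ge\rho_b\rho_{2a-b}=\frac{(a+d)^2-(a-b)^2}{(a+1)^2-(a-b)^2}\ge\rho^2,
\end{equation}
so $U\le1$. If $H$ is balanced, the same operation gives
$U\,W(I)\le W(\mathcal{P}\setminus I)$ for all independent $I$, that is, $U\le\omega$. For
$v\in[m-1]$, the set $I_v$ of pivots avoiding $v$ is independent by Lemma
\ref{lem:pivot}(i). Each pivot lies in $r$ of these $t+2r-1$ sets, so by averaging
$\omega\le(t+r-1)/r=R$.

For (iii) we need one more independent set. Let $J$ consist of the pivots in non-split
classes that avoid $c$, together with the pivots in split classes that contain $c$. Two
pivots avoiding $c$ cannot conflict, so $J$ is independent by Lemma \ref{lem:split}(ii). Put
\[ L=r+\frac{\ell+1-r}{X^*}>0. \]
Choose a random independent set $I$, by taking each $I_v$ with $v\in M$ with probability
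$1/(2h+L)$, and each of $I_c$ and $J$ with probability $L/(4h+2L)$.

A pivot in a split class avoids exactly $h$ vertices of $M$, and lies in exactly one of $I_c$
and $J$. So it belongs to $I$ with probability $1/2$.

Now consider a class consisting entirely of pivots. There is $0\le j\le r$ such that each
member avoids $j$ vertices of $[\ell+1]$ and $r-j$ vertices of $M$. Since
$w_1=\dots=w_\ell=X^*w_c$, the proportion of the weight of this class carried by the members
avoiding $c$ is
\[ \frac{\binom{\ell}{j-1}X^*}{\binom{\ell}{j-1}X^*+\binom{\ell}{j}}
=\frac{j}{j+(\ell+1-j)/X^*}\ge\frac jL. \]
These members lie in both $I_c$ and $J$. The expected proportion of the weight of the class
that lies in $I$ is therefore at least $((r-j)+j)/(2h+L)$.

It follows that some independent set $I$ has $W(I)/W(\mathcal{P})\ge\min\{1/2,r/(2h+L)\}$.
So $\omega\le\max\{1,(2h+L-r)/r\}$. As $r=a^*+1+h$ and $\ell+1-r=(a^*+1)\rho^*-h$, this is
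the required bound.
\end{proof}

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
x\ge\max\Big\{\rho,\frac{1+\rho^*}{2}\Big\}\qquad\text{or}\qquad
x\ge\max\Big\{\rho^*,\frac{1+\rho}{2}\Big\}.
\end{equation}
If $H$ and $H^*$ are both balanced then $U,U^*,\omega<2$. Otherwise
$x\ge\max\{\rho,\rho^*\}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:moves}(ii) for $H^*$ shows that $U^*\le R^*\le\rho$ in all cases. So if
$U\le1$ then $\rho\le X\le x$ and $\rho^*=U^*X^*\le XX^*\le x$. By duality,
$x\ge\max\{\rho,\rho^*\}$ also holds if $U^*\le1$. This covers the case that $H$ or $H^*$ is
not balanced.

Suppose that both are balanced, and that $U\ge U^*$ and $U>1$. By Lemma \ref{lem:moves}, $U$
is at most a weighted mean of $U^*$ and $2-1/X^*$. The second term has positive weight, as
$h\ge1$. Hence
\[ U^*\le U\le2-1/X^*\le X^*. \]
This gives $\rho=UX\le x$ and $\rho^*=U^*X^*\le2x-1$, which is the first alternative of
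\eqref{eq:key}. If $U^*\ge U$ and $U^*>1$ we obtain the second alternative by duality. In all
cases $U,U^*<2$, and then $\omega<2$ by Lemma \ref{lem:moves}(iii).
\end{proof}

In particular, we always have
\begin{equation}\label{eq:td}
d-1\le2(x-1)(a+1)\qquad\text{and}\qquad t-1\le2(x-1)(a^*+1).
\end{equation}

\section{Applications to the Spectral Radius}

We now fix $\alpha>1$ and write $\gamma=1-1/\alpha$. We first show that the previous section
applies to extremal hypergraphs, then obtain upper bounds on $x$, and then prove the three
theorems.

\subsection{Optimal vectors}

Let $w\ge0$ and $S\subseteq[n]$, and let $y^\alpha$ be the average of $w_i^\alpha$ over
$i\in S$. For any $\mathcal{C}\subseteq\binom Sj$ with $|\mathcal{C}|=\pi\binom{|S|}{j}$, the
inequalities of H\"older and Maclaurin give
\begin{equation}\label{eq:mac}
w(\mathcal{C})\le|\mathcal{C}|^{\gamma}\Big(\sum_{Z\in\binom Sj}w(Z)^\alpha\Big)^{1/\alpha}
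\le\pi^\gamma\binom{|S|}{j}y^j.
\end{equation}
If $\pi=1$ and $2\le j\le|S|$, equality requires $w$ to be constant on $S$.

\begin{lemma}\label{lem:reduce}
Let $F$ be $\alpha$-extremal, with an optimal vector $w$, and label the vertices so that
$w_1\ge\dots\ge w_n$. Then $F$ is saturated. Either $F=F_s$ and $w$ is positive on $[2k-t]$,
or $w$ is positive and is constant on the head and on the tail.
\end{lemma}

\begin{proof}
By repeatedly adding edges and applying shifts that change the family, we turn $F$ into a
saturated hypergraph $H$. No step decreases the weight, so by extremality no step changes it,
and $w$ is optimal for $H$. If $H=F_s$, then by \eqref{eq:mac} the vector $w$ is constant on
$[2k-t]$ and zero elsewhere. Then $w(F)=w(H)$ gives $F\supseteq F_s$, and so $F=F_s$.

Otherwise, some edge of $H$ has a vertex larger than $2k-t\ge m$, and hence
$[k-1]\cup\{n\}\in H$. We have $w_k>0$, as $w(H)>0$. If $w_n=0$, then raising $w_n$ to
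$\varepsilon$ would increase $w(H)$ by $\Omega(\varepsilon)$ and the norm by
$O(\varepsilon^\alpha)$, contradicting optimality. So $w$ is positive, and Lagrange
multipliers give
\begin{equation}\label{eq:lagrange}
\frac{\partial w(H)}{\partial w_i}=k\,w(H)\,w_i^{\alpha-1}\qquad\text{for all } i.
\end{equation}
For $i<j$ we can write $w(H)=A_0+(w_i+w_j)A_1+w_iw_jA_2+w_iD$, with non-negative coefficients
not involving $w_i$ or $w_j$. Here $D=0$ exactly when the transposition $(ij)$ is an
automorphism of $H$. By \eqref{eq:lagrange},
\[ D=(w_i-w_j)A_2+k\,w(H)(w_i^{\alpha-1}-w_j^{\alpha-1}). \]
So $(ij)$ is an automorphism if and only if $w_i=w_j$.

It remains to show that $F=H$. As $w$ is positive, no edge was added. If the last step was an
$ij$-shift, then $(ij)$ is not an automorphism of $H$. But then $w_i>w_j$, so this step
increased the weight, a contradiction.
\end{proof}

For $\alpha=k$, a sharper form of the next lemma is proved in \cite{CLZ} by the same
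symmetrisation. We define $W$ as before, and write $b(P)$ for the level of $P$ and
$\pi_b=(b+1)/(N+1)$.

\begin{lemma}\label{lem:sym}
Let $H$ be saturated and $\alpha$-extremal, with an optimal vector $w$. Then every
independent set $I$ satisfies
$\sum_{P\in I}\pi_{b(P)}^{-\gamma}W(\{P\})\le W(\mathcal{P})$.
\end{lemma}

\begin{proof}
Add the whole fibres of the pivots in $I$ and delete the fibres of the other pivots. Then
make $w$ constant on $T+m$, keeping its norm. By \eqref{eq:mac}, fibres that were contained
in $H$ do not lose weight. For a pivot $P\in I$ of level $b$, the edges of $H$ formed a
proportion $\pi_b$ of its fibre, so by \eqref{eq:mac} this fibre now has weight at least
$\pi_b^{-\gamma}W(\{P\})$. The new hypergraph is $t$-intersecting, so the total weight has
not increased.
\end{proof}

\subsection{Bounds on the weights}

From here to the end of the proof of Theorem \ref{thm:small}, we assume that $H$ is
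$\alpha$-extremal and is not isomorphic to a Frankl family. By Lemma \ref{lem:reduce} we may
assume that $H$ is saturated and has an admissible optimal vector $w$. Choose a random edge
$\mathbf{A}$ with probability proportional to its weight, and let
$p_i=\mathbb{P}(i\in\mathbf{A})$. By \eqref{eq:lagrange} we have $p_i=kw_i^\alpha$, so
\begin{equation}\label{eq:p}
(w_i/w_j)^\alpha=p_i/p_j\le1/p_j.
\end{equation}

We dispose of the case $d=1$ with a theorem of Lu \cite[Theorem 2]{Lu}, due for $\alpha=k$ to
Bai and Lu \cite{BL}: for an integer $q\ge k$, among $k$-uniform hypergraphs with $\binom qk$
edges, $\lambda_\alpha$ is maximised only by the complete hypergraph on $q$ vertices,
possibly with isolated vertices added.

\begin{lemma}\label{lem:d}
We have $d\ge2$.
\end{lemma}

\begin{proof}
If $d=1$ then $H^*$ is an intersecting family of $(s+1)$-sets and $n\ge2(s+1)$. The
Erd\H{o}s--Ko--Rado theorem gives $|H|\le\binom{n-1}{s}=\binom{n-1}{k}$. Add edges
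arbitrarily until equality holds. There are no isolated vertices, as all $p_i$ are positive.
So Lu's theorem gives $\lambda_\alpha(H)<\lambda_\alpha(F_s)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail}
If $a\ge1$ then $x^\alpha\le x+2+d/\lfloor a\rfloor$. For all $a$ and $a^*$ we have, with
absolute implied constants,
\[ p_n\ge\frac1{1+\max\{x,\rho\}}-O\Big(\frac1{\sqrt{a+1}}\Big),\qquad
1-p_1\ge\frac1{1+\max\{x,\rho^*\}}-O\Big(\frac1{\sqrt{a^*+1}}\Big). \]
\end{lemma}

\begin{proof}
The bound on $p_n$ is trivial if $a<1$, so suppose that $a'=\lfloor a\rfloor\ge1$. Put
$j=s-a'$. The set $T'=[n]\setminus[t+2j]$ is contained in the tail and has size $N'=2a'+d$.
Let $Z=|\mathbf{A}\cap T'|$, so that $\mathbb{E}Z=N'p_n$. Let $E_b$ be the total weight of
all $k$-sets with exactly $b$ vertices in $T'$. Since $w(H)\ge w(F_j)=E_0+\dots+E_{a'}$, we
have
\begin{equation}\label{eq:stoch}
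\mathbb{P}(Z\le b)\le\frac{E_0+\dots+E_b}{E_0+\dots+E_{a'}}\qquad\text{for }0\le b\le a'.
\end{equation}

Let $\sigma_i$ be the total weight of the $i$-subsets of $[t+2j]$, so that
$E_b=\binom{N'}{b}w_n^b\sigma_{k-b}$. Double counting gives $\sigma_{i+1}\le w_1\sigma_i$ for
$i\ge t+j$. Therefore
\[ E_{b-1}\le\frac{xb}{N'-b+1}E_b\qquad\text{for }1\le b\le a'. \]
Let $Q$ be any positive distribution on $\{0,\dots,a'\}$ with $Q_{b-1}/Q_b\ge xb/(N'-b+1)$
for all these $b$. Then $E_b/Q_b$ is non-decreasing in $b$, so by \eqref{eq:stoch} the
distribution of $Z$ stochastically dominates $Q$.

We may take for $Q$ the binomial distribution with parameters $a'$ and $N'/(N'+xa')$, since
$a'(N'-b+1)\ge N'(a'-b+1)$. This gives $1/p_n\le x+N'/a'$, and the first statement follows
from \eqref{eq:p}.

We may also take for $Q$ the binomial distribution with parameters $N'$ and
$q=\min\{1/(1+x),a'/N'\}$, conditioned to be at most $a'$. The condition has probability at
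least $1/2$, because a binomial distribution with integer mean has this mean as a median.
The variance before conditioning is at most $N'/4$, so $Q$ has mean at least $N'q-\sqrt{N'}$.
As $N'\ge2a$ and $a'/N'\ge1/(1+\rho)-O(1/a)$, we obtain the bound on $p_n$. This argument
used only that $w$ is admissible. So it applies to $H^*$, whose last vertex has probability
$1-p_1$.
\end{proof}

\begin{lemma}\label{lem:X}
If $a>0$ and $U\le1$ then $\rho^\alpha\le2+d/a$. If $a=1/2$ then $X^2\ge d(d+1)/2$,
$X^\alpha\le X+d+1$ and $\alpha<3$.
\end{lemma}

\begin{proof}
A fibre contained in $H$ contributes at most $X$ times as much to $p_m$ as to $p_n$. The
pivots of level $b$ contribute $W_b/w(H)$ to $p_m$, and $b/N$ times as much to $p_n$. As
$p_m=X^\alpha p_n$ and $X^\alpha\ge X$, we deduce that
\begin{equation}\label{eq:X}
X^\alpha\sum_bbW_b\le N\sum_bW_b.
\end{equation}

Suppose that $a>0$ and $U\le1$. For $b<a$ we have $\rho_b\ge\rho$, so $W_{2a-b}\ge UW_b$ by
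Lemma \ref{lem:moves}(i). The mean of $b$ and $2a-b$, weighted by $W_b$ and $W_{2a-b}$, is
therefore at least $2aU/(1+U)\ge aU$. Now \eqref{eq:X} gives $X^\alpha aU\le N$, and so
$\rho^\alpha\le\rho X^{\alpha-1}\le N/a=2+d/a$.

If $a=1/2$ then $N=d+1$, and the levels are $0$ and $1$, with $\rho_0=d+1$ and $\rho_1=d/2$.
So \eqref{eq:offlevel} gives $X^2\ge d(d+1)/2$. Also $(d+1)W_0\le XW_1$, so \eqref{eq:X}
gives $X^\alpha\le X+d+1$. As $d\ge2$ we have $X^3-X\ge\sqrt3\,(d(d+1)/2-1)>d+1$, and hence
$\alpha<3$.
\end{proof}

When $a<1$ we compare $H$ with the clique. Note that if $a=0$ then $H$ is balanced, $\rho=d$
and $R=(k-1)/s$. In this case Lemmas \ref{lem:moves}(ii) and \ref{lem:sym} give
\begin{equation}\label{eq:zero}
U=d/X\le R\qquad\text{and}\qquad(d+1)^\gamma\le1+\omega\le1+R.
\end{equation}

\begin{lemma}\label{lem:clique}
If $a=1/2$ then $x^\alpha\le(d+1)(x+1)$. If $a=0$ then $\xi=w_1/w_m$ satisfies
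\begin{equation}\label{eq:xi}
\xi\ge\frac{\rho^*}{U^*}\ge\frac{R}{U^*}\qquad\text{and}\qquad
\xi^{\alpha-1}\le(1+dX^{-\alpha})\Big(\frac1\xi+\frac sk\Big).
\end{equation}
If $a=0$ and $U^*\le1$ then $R^\alpha\le2(1+dX^{-\alpha})$.
\end{lemma}

\begin{proof}
Put $v=2k-t=n-d$ and $\xi=w_1/w_v$. Let $\sigma_i$ be the total weight of the $i$-subsets of
$[v-1]$. Double counting gives $k\sigma_k\le sw_1\sigma_{k-1}$. As
$w(H)\ge w(F_s)=\sigma_k+w_v\sigma_{k-1}$, we have
\[ p_v+\dots+p_n\ge\mathbb{P}\big(\mathbf{A}\not\subseteq[v-1]\big)
\ge1-\frac{\sigma_k}{\sigma_k+w_v\sigma_{k-1}}\ge\frac1{1+\xi s/k}. \]
If $a=1/2$ then $\xi=x$, and by \eqref{eq:p} the left side is at most $(d+1)x^{-\alpha}$. If
$a=0$ then $v=m$, and it is at most $(1+dX^{-\alpha})\xi^{-\alpha}$. The lower bounds on
$\xi$ hold since $\xi\ge X^*$. The last statement follows from \eqref{eq:xi}, using
$\xi\ge R$ and $s/k<1/R$.
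\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $\alpha\ge k$. By Corollary \ref{cor:gap} and Lemma \ref{lem:d} we have
$h\ge1/2$, $s\ge2$, $k\ge3$ and $d\ge2$. By Lemma \ref{lem:X} we have $a\ne1/2$. We obtain a
contradiction in each of the remaining cases. We will use Bernoulli's inequality, the
inequality $(1+1/y)^{y+1/2}>e$ for $y>0$, and the identity $k=t+a+a^*+h+1$.

\medskip\noindent\emph{Case 1: $a\ge1$ and $t\ge2$.} We claim that
\[ x^{a+a^*+5/2}\ge e(d+1)/2. \]
In the first alternative of \eqref{eq:key} we have $x^{a^*+1}\ge(t+1)/2\ge3/2$. Also
$x^{a+3/2}\ge\rho^{a+3/2}\ge e+d-2\ge e(d+1)/3$, since $\rho^{a+3/2}$ exceeds $e$ at $d=2$
and has derivative at least $1$ in $d$. In the second alternative we have $x^{a^*+3/2}>e$ and
$x^{a+1}\ge(d+1)/2$. This proves the claim. With Lemma \ref{lem:tail} it gives
\begin{equation}\label{eq:case1}
1.35(d+1)x^{h+1/2}-x\le2+d/\lfloor a\rfloor.
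\end{equation}
The left side is at least $(1.35d+0.35)x>2+d/2$, so $a\le3/2$, and then
$x\le(d+2)/(1.35d+0.35)<7/5$. Now \eqref{eq:td} forces $d=2$, and $\rho\ge7/5>x$. By Lemma
\ref{lem:key}, $H$ and $H^*$ are balanced, so $a=1$, $h\ge1$ and $x\ge(1+\rho)/2=5/4$. The
left side of \eqref{eq:case1} is then at least $4.05(5/4)^{3/2}-5/4>4.4$, while the right
side is $4$.

\medskip\noindent\emph{Case 2: $a\ge1$ and $t=1$.} Here $U\le R=1$, so Lemma \ref{lem:X}
gives $\rho^k\le2+d/a$. However, $k\ge a+5/2$, so for $d=2$ we have
\[ \rho^k>e\,\frac{a+2}{a+1}\ge\frac{3e}{4}\cdot\frac{a+1}{a}>2+\frac2a. \]
The derivative of $\rho^k$ in $d$ exceeds $1\ge1/a$, so $\rho^k>2+d/a$ for all $d\ge2$.

\medskip
In the remaining cases $a=0$. By \eqref{eq:zero} we have $R\ge3^{2/3}-1>1$. So $t\ge2$ and
$k\ge4$, and in fact $R\ge3^{3/4}-1>1.27$.

\medskip\noindent\emph{Case 3: $a=0$ and $U^*\le1$.} We have
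$dX^{-\alpha}\le U^2/d\le R^2/2$, so Lemma \ref{lem:clique} gives
\[ 2+R^2\ge R^k\ge(1+1/s)^sR^2\ge9R^2/4. \]
Thus $R^2\le1.6$, which contradicts $R>1.27$.

\medskip\noindent\emph{Case 4: $a=0$ and $U^*>1$.} Now $H$ and $H^*$ are balanced, so
$h\ge1$ and $\omega<2$. By \eqref{eq:zero}, $(d+1)^{1-1/k}$ is less than $3$ and is at most
$1+R$. This forces $d=2$: for $k\ge5$ we have $4^{1-1/k}>3$, and for $k=4$ we have $s=t=2$
and $4^{3/4}>5/2=1+R$.

Next we show that $t\ge s$. If $t\le s-1$ then $s\ge3$ and
\[ k(2-R)=\frac{(s+t)(s-t+1)}{s}\ge\frac{2(2s-1)}{s}\ge\frac{10}3>3\ln3. \]
This gives $1+R<3(1-(\ln3)/k)\le3^{1-1/k}$, contradicting \eqref{eq:zero}.

As $a^*+1=s-h\le s-1$, it follows that $\rho^*\ge2$. Also $U^*\le R^*=1+1/(h+1)\le3/2$. So
\eqref{eq:xi} gives
\[ \xi\ge\frac{2\rho^*}{3}\ge\frac43\qquad\text{and}\qquad
\xi^{k-1}\le\frac54(1+2X^{-k})\le\frac{15}4. \]
Since $(4/3)^5>4$ we have $k\le5$, and hence $s=2$, $a^*=0$ and $\rho^*=t$. If $k=5$ then
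$\xi\ge2$, which is impossible. If $k=4$ then $X\ge d/R=4/3$, so
$\frac54(1+2X^{-4})<2.1<(4/3)^3$. This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:small}}

For (i) we must show that $n=2s+t+d=O_\alpha(s)$.

If $a\ge1$ then \eqref{eq:td} gives $d-1\le5(x-1)\lfloor a\rfloor$. So by Lemma
\ref{lem:tail},
\begin{equation}\label{eq:six}
x^\alpha\le x+3+5(x-1)<6x.
\end{equation}
If $a=1/2$ then Lemma \ref{lem:X} gives $d+1\le2X$ and $X^{\alpha-1}\le3$, and Lemma
\ref{lem:clique} gives $x^{\alpha-1}\le2(d+1)$. In both cases $x=O_\alpha(1)$, and so
$t+d=O_\alpha(s)$ by \eqref{eq:td} and \eqref{eq:par}.

Now let $a=0$, and note that $dX^{-\alpha}\le U\le R$. If $U^*\le1$ then Lemma
\ref{lem:clique} gives $R^{\alpha-1}\le4$. If $U^*>1$ then $H$ and $H^*$ are balanced, so
$U,U^*<2$, and \eqref{eq:xi} gives $1\le\xi^{\alpha-1}<9/R$. In either case
$R=O_\alpha(1)$. So $t=1+(R-1)s=O_\alpha(s)$, and $d=O_\alpha(1)$ by \eqref{eq:zero}. This
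proves (i).

For (ii), let $\alpha\ge2$ and $t\ge2$. All the bounds above now hold with absolute
constants, and we must show that $\alpha^2td=O(s)$.

If $a\le1/2$ then we have seen that $d=O(1)$ and $t=O(s)$, so it is enough to bound $\alpha$.
For $a=1/2$ this was done in Lemma \ref{lem:X}. Suppose that $a=0$ and $\alpha\ge20$. Then
$R\ge3^{0.95}-1>1.8$ by \eqref{eq:zero}. So $R^{\alpha-1}>4$, whence $U^*>1$ and $\omega<2$.
Now \eqref{eq:zero} forces $d=2$, so $U^*\le R^*\le3/2$. But then \eqref{eq:xi} gives
$\xi>1.2$ and $\xi^{19}\le6$, which is false.

It remains to consider $a\ge1$. By \eqref{eq:six} we have $x<6$ and $x^\alpha<36$. Put
$z=\max\{x,\rho\}$, $z^*=\max\{x,\rho^*\}$ and $\mu=\min\{a,a^*\}+1$. As $p_1=x^\alpha p_n$,
Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:final}
\frac{x^\alpha}{1+z}-\frac{z^*}{1+z^*}\le O(\mu^{-1/2}).
\end{equation}
By \eqref{eq:key}, one of $z$ and $z^*$ equals $x$, and the other is at most $2x-1<11$.
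Therefore
\[ \frac{x^2}{1+z}-\frac{z^*}{1+z^*}\ge
\min\Big\{\frac{(x-1)(2x^2-1)}{2x(x+1)},\ \frac{x(x-1)}{2(x+1)}\Big\}\ge\frac{x-1}4. \]
Also $x^\alpha-x^2\ge(\alpha-2)x^2\ln x\ge(\alpha-2)(x-1)$. So the left side of
\eqref{eq:final} is at least $\alpha(x-1)/12$, and $\alpha^2(x-1)^2=O(1/\mu)$. Since
$t,d\ge2$, we conclude from \eqref{eq:td} that
\[ \alpha^2td\le16\,\alpha^2(x-1)^2(a+1)(a^*+1)=O(\max\{a,a^*\}+1)=O(s), \]
as required. \qed

\subsection{Proof of Theorem \ref{thm:star}}

Suppose that $n-t-1>(t+1)^{1/\gamma}s$ and that $H$ is $\alpha$-extremal but is not a star.
By Lemma \ref{lem:reduce} we may assume that $H$ is saturated, with an optimal vector for
which $W(\mathcal{P})>0$. We have $r\ge1$, either because $H=F_r$ or by Corollary
\ref{cor:gap}. So $a\le s-1$ and
\[ \pi_a=\frac{a+1}{2a+d+1}\le\frac{s}{n-t-1},\qquad\text{whence}\qquad
\pi_a^\gamma<\frac1{t+1}\le\frac12. \]
We choose a random independent set as follows. For each $b<a$, take all pivots of level $b$
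with probability $\pi_b^\gamma/(\pi_b^\gamma+\pi_{2a-b}^\gamma)$, and otherwise take all
pivots of level $2a-b$. By concavity the denominator is at most $2\pi_a^\gamma<1$. If there
are pivots of level $a$, take those that avoid a uniformly random vertex of $[m-1]$; each is
taken with probability $r/(t+2r-1)\ge1/(t+1)$. Thus every pivot $P$ is taken with probability
greater than $\pi_{b(P)}^\gamma$. Taking expectations in Lemma \ref{lem:sym} gives a
contradiction.

For the second statement, put $q=s/(n-t)<1/2$. By \cite{KLM}, or by taking $u=t/k$ in the
formula after Theorem \ref{thm:main},
\[ \lambda_\alpha(F_0)=k!\binom{n-t}{s}k^{-k/\alpha}q^{s/\alpha}. \]
Consider the unit vector with $kw_i^\alpha=(t+1)/(t+2)$ for $i\le t+2$, and
$kw_i^\alpha=(s-1)/(n-t-2)$ otherwise. The edges of $F_1$ with exactly $t+1$ vertices in
$[t+2]$ number
\[ (t+2)\binom{n-t-2}{s-1}\ge(t+2)q(1-q)\binom{n-t}{s}. \]
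Each such edge $A$ satisfies (with the convention $0^0=1$)
\[ k^kw(A)^\alpha\ge\Big(\frac{t+1}{t+2}\Big)^{t+1}\Big(\frac{s-1}{s}\Big)^{s-1}q^{s-1}
>e^{-2}q^{s-1}. \]
Hence $\lambda_\alpha(F_1)/\lambda_\alpha(F_0)>(t+2)q^\gamma/(2e^2)>(t+2)q^\gamma/15$, and
this is at least $1$ under the stated bound on $n$. \qed

\section{Concluding remarks}

For $1<\alpha<k$ we have not answered the question of \cite{KLM} in full. When $\alpha\ge2$
and $t\ge2$, what remains is the range $d\ge2$, $td<C(k-t)/\alpha^2$. When $\alpha<2$ or
$t=1$, the unresolved cases have $n<C_\alpha(k-t)$. We conjecture that the conclusion of
Theorem \ref{thm:main} holds for every $\alpha>1$. In the first of these ranges the error
terms in Lemma \ref{lem:tail} are too large to contradict Lemma \ref{lem:key}. It seems that
a proof will have to vary the hypergraph and the vector together more finely than Lemma
\ref{lem:sym} does.

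Lemma \ref{lem:key} makes no reference to a norm. For constant weights it says that a largest
saturated family is a Frankl family unless $t=d=1$, so it contains the Ahlswede--Khachatrian
bound apart from the case $t=1$, $n=2k$. It may be useful for other objective functions that
are defined by optimising over vertex weights.

Finally, Theorem \ref{thm:main} reduces the spectral problem to a comparison of $k-t+1$
explicit one-variable maxima. For the number of edges, the best $r$ is found by comparing
consecutive Frankl families. The result of \cite{CLZ} shows that this remains true at $r=0$
when $\alpha=k$ and $t\ge2$, and we ask whether the whole sequence $\lambda_k(F_r)$ is
unimodal for $t\ge2$.

\end{document}
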